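\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\an}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of stability for infinitely many particles]{A short proof of the stability of steady states for Hartree and Schr\"odinger equations for infinitely many particles}
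\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collot and de Suzzoni proved scattering at critical regularity near homogeneous steady states of the Hartree equation for random fields in dimension $3$, when the interaction is a finite measure. We give a short, self-contained proof of their theorem, under slightly weaker assumptions. By Young's inequality, the wave that the steady state emits under the action of an $L^2$ potential decays like $|t|^{-3/4}$ in $L^4_xL^2_\omega$. The contraction argument then closes with the H\"older and Hardy--Littlewood--Sobolev inequalities. It needs no cancellation between quadratic terms, no Strichartz estimate for orthonormal systems, no Christ--Kiselev lemma and no fractional Leibniz rule.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the Hartree equation
\begin{equation}\label{hartree}
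\begin{cases}
i\partial_tX=-\Delta X+\big(w*\E(|X|^2)\big)X,\\
X(t=0)=X_0,
\end{cases}
\qquad x\in\R^3 .
\end{equation}
The unknown $X(\omega,t,x)\in\C$ depends on a point $\omega$ of a probability space $\Omega$, over which $\E$ integrates. Throughout,
\begin{equation}\label{hyp:w}
w\ \text{is a real, even, finite Borel measure on }\R^3 .
\end{equation}
The choice $w=\pm\delta_0$ gives a cubic Schr\"odinger equation.

\subsection{Steady states}

Let $g\mapsto\int g(\xi)\,dW(\xi)$ be a complex Wiener integral on $\R^3$. We only use that it is a linear isometry from $L^2(\R^3)$ into $L^2(\Omega)$. Fix $f\in L^2(\R^3)$, put $m=\hat w(0)\|f\|_{L^2}^2$, and define for $g\in L^2(\R^3)$
\begin{equation}\label{def:Y}
Y_g(t,x)=\int_{\R^3}g(\xi)\,e_\xi(t,x)\,dW(\xi),\qquad e_\xi(t,x)=e^{ix\cdot\xi-it(m+|\xi|^2)} .
\end{equation}
The field $Y=Y_f$ has constant density $\E|Y|^2=\|f\|_{L^2}^2$. Hence $w*\E|Y|^2=m$ and $Y$ solves \eqref{hartree}. It represents a homogeneous gas with momentum distribution $|f|^2$. We write $Y_0$ for its value at $t=0$.

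\subsection{Earlier work on the effective equation for fermions}

Equation \eqref{hartree} was introduced by de Suzzoni \cite{dS} as a counterpart of the equation $i\partial_t\gamma=[-\Delta+w*\rho_\gamma,\gamma]$ for density matrices. For the latter, scattering near homogeneous states was obtained by Lewin and Sabin \cite{LS} in dimension $2$, and by Chen, Hong and Pavlovi\'c \cite{CHP} in higher dimensions, with $\hat w(0)=0$ in dimension $3$. Collot and de Suzzoni treated \eqref{hartree} in dimension at least $4$ in \cite{CdS1}. In \cite{CdS} they reached dimension $3$, with $w$ as in \eqref{hyp:w} and data of critical regularity $H^{1/2}$. This is the theorem we reprove.

Hadama later covered rougher steady states, including the Fermi gas at zero temperature, first for random fields \cite{H1} and then for density matrices \cite{H2}. Borie, Hadama and Sabin \cite{BHS} obtained the optimal Sobolev and Schatten exponents in all dimensions $d\geq3$. For smooth and localised perturbations, decay rates are due to You \cite{You} and Smith \cite{Smith}.

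\subsection{Main result}

Radial functions are identified with functions of the radius, $\an\xi=(1+|\xi|^2)^{1/2}$ and $a_-=\max(-a,0)$. We set
\[
S(t)=e^{-it(m-\Delta)},\qquad \cD F(t)=-i\int_0^tS(t-s)F(s)\,ds,\qquad W_V(Y)=\cD(VY),
\]
and $\Theta_0=L^2_\omega H^{1/2}_x\cap L^{3/2}_xL^2_\omega$. Solutions of \eqref{hartree} are understood in the Duhamel sense \eqref{system}.

\begin{theorem}[after Collot and de Suzzoni]\label{th:main}
Let $f$ be positive, bounded, continuous and radial, and let $h$ be the Fourier transform of $f^2$. Suppose that
\begin{equation}\label{hyp:f}
\int_{\R^3}\big(\an\xi f^2+|\xi|^4f^4\big)\,d\xi<\infty,\qquad \int_0^\infty(1+r)|h(r)|\,dr<\infty,
\end{equation}
and that $w$ satisfies \eqref{hyp:w} and
\begin{equation}\label{hyp:penrose}
\|(\hat w)_-\|_{L^\infty}\int_0^\infty r|h(r)|\,dr<2 .
\end{equation}
There is $\delta>0$ such that the following holds whenever $\|Z_0\|_{\Theta_0}\leq\delta$.
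\begin{enumerate}
\item[(i)] Equation \eqref{hartree} with $X_0=Y_0+Z_0$ has a unique solution $X\in Y+\mathcal C(\R,L^2_\omega H^{1/2}_x)$ with $X-Y\in L^8_{\rm loc}(\R,L^4_xL^2_\omega)$. For every $T>0$, the map $Z_0\mapsto X-Y$ is Lipschitz from this ball of $\Theta_0$ to $\mathcal C([-T,T],L^2_\omega H^{1/2}_x)$.
\item[(ii)] The potential $V=w*\E|X|^2-m$ belongs to $L^2_tH^{1/2}_x\cap L^{5/2}_{t,x}$, and there are $Z_\pm\in L^2_\omega H^{1/2}_x$ such that, as $t\to\pm\infty$,
\begin{equation}\label{scat1}
X(t)=Y(t)+W_V(Y)(t)+S(t)Z_\pm+o_{L^2_\omega H^{1/2}_x}(1).
\end{equation}
\item[(iii)] There are $\tilde Z_\pm\in L^3_xL^2_\omega$ with $S(t)\tilde Z_\pm\in\mathcal C(\R,L^3_xL^2_\omega)$ such that, as $t\to\pm\infty$,
\begin{equation}\label{scat2}
W_V(Y)(t)=S(t)\big(\tilde Z_\pm+o_{L^3_xL^2_\omega}(1)\big)=S(t)\tilde Z_\pm+o_{L^3_xL^2_\omega}(1).
\end{equation}
\end{enumerate}
\end{theorem}

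\begin{remark}
This statement contains \cite[Theorem 1.1]{CdS}.\footnote{In the arXiv version of that theorem, the indices $x$ and $\omega$ of $L^{3/2}_xL^2_\omega$ are interchanged in the smallness condition. This is a misprint: the norm used in its proof is that of $\Theta_0$.} Our only assumption not listed there is $|\xi|f\in L^4$. But there $f$ is radially decreasing, so that
\[
\pi r^4f^2(r)\leq\int_{|\xi|\leq r}|\xi|f^2\,d\xi\leq C,
\]
and $|\xi|^4f^4\lesssim f^2$ is integrable. We do not need the monotonicity of $f$, the conditions on $\nabla f$, $h'$ and $h''$, or the upper bound on $\hat w(0)$ assumed in \cite{CdS}.
\end{remark}

\begin{remark}
As in \cite[Section 1.4]{CdS}, uniqueness is asserted among solutions with a locally finite space-time norm. Our class contains the one used there, because $L^2_\omega H^{1/2}_x\subset L^3_xL^2_\omega$ and, by H\"older's inequality, $L^\infty_tL^3_xL^2_\omega\cap L^5_{t,x}L^2_\omega\subset L^8_tL^4_xL^2_\omega$.
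\end{remark}

\subsection{Set-up, strategy and comparison with earlier proofs}

\subsubsection{Set-up}
For $X=Y+Z$, equation \eqref{hartree} reads
\begin{equation}\label{system}
Z=S(t)Z_0+W_V(Y)+\cD(VZ),\qquad V=w*\big(2\re\E(\bar YZ)+\E|Z|^2\big).
\end{equation}
Following \cite{LS,CdS}, we keep $V$ as an unknown and single out the linear response
\begin{equation}\label{def:L}
LV=w*2\re\E\big(\bar Y\,W_V(Y)\big).
\end{equation}
Given the first equation in \eqref{system}, the second is equivalent to
\begin{equation}\label{eq:V}
(\Id-L)V=w*\Big(2\re\E\big(\bar YS(t)Z_0\big)+2\re\E\big(\bar Y\,\cD(VZ)\big)+\E|Z|^2\Big).
\end{equation}

\subsubsection{Strategy of the proof}
At low frequencies, the datum only places $V$ in $L^2_{t,x}$. To bound $\E|Z|^2$ in this space one wants $Z$, and in particular $W_V(Y)$, in $L^4_{t,x}L^2_\omega$. The estimates of \cite{CdS} pass through Schr\"odinger Strichartz inequalities. They give the exponent $5$ for $V\in L^2_{t,x}$, and the exponent $4$ only for $V\in L^2_t\dot H^{-1/4}_x$. Getting around this loss is the main difficulty of that paper.

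\emph{Dispersion by transport.} The loss can be avoided. The plane waves in $Y$ are orthogonal in $L^2_\omega$, and they carry the perturbation away at different velocities $2\xi$. This alone gives (Lemma \ref{lem:key})
\begin{equation}\label{intro:key}
\big\|S(t-s)\big(V(s)Y(s)\big)\big\|_{L^4_xL^2_\omega}\lesssim|t-s|^{-3/4}\|V(s)\|_{L^2_x}.
\end{equation}
Since convolution with $|t|^{-3/4}$ maps $L^2(\R)$ to $L^4(\R)$, we obtain
\[
\|W_V(Y)\|_{L^4_{t,x}L^2_\omega}\lesssim\|V\|_{L^2_{t,x}} .
\]

\emph{One kernel for all Duhamel terms.} The dual of \eqref{intro:key} controls $\E(\bar Y\cD(VZ))$. The usual $L^{4/3}\to L^4$ dispersive estimate, which has the same rate, controls $\cD(VZ)$. So we always measure $V$ in $L^2_x$, $Z$ in $L^4_x$ and $VZ$ in $L^{4/3}_x$, and only the time exponents vary.

\emph{The half derivative.} We measure it by finite differences, for which the product rule is an identity.

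\subsubsection{Comparison with the literature}
In \cite{CdS}, the part of the density that is quadratic in $V$ is computed in Fourier variables. A cancellation is extracted from it, and the resulting kernel is estimated with a singular trilinear inequality from \cite{LS}. The other terms call for the Christ--Kiselev lemma, fractional Leibniz rules and interpolation of vector-valued Sobolev spaces. The three-dimensional theorem of \cite{H1} for measures $w$ also relies on this cancellation, together with Strichartz estimates for the propagator of $-\Delta+V(t)$. The proofs in \cite{H2,BHS} rest on the orthonormal Strichartz estimates of \cite{BHLNS} and on Christ--Kiselev theorems in Schatten classes. None of these tools is used here. We do not address the results of these papers on density matrices, zero temperature or other dimensions.

The use of \eqref{intro:key} in place of the cancellation is, to our knowledge, new. Its mechanism is the classical dispersion of free transport \cite{BD,CP}. Related decay bounds in Schatten norms are \cite[Lemma 1]{FLLS} and \cite[Lemma 4]{LS}. The Galilean formula \eqref{id:galilean}, the estimate \eqref{bd:L3} and the smoothing estimate \eqref{bd:smoothing} appear in \cite{CdS}. We prove all three, the second by a different argument. Solving the cubic equation in $L^8_tL^4_x$ by fractional integration in time goes back to Cazenave and Weissler \cite{CW2}, and difference norms are a standard device for critical problems \cite{CW1}. Our inversion of $\Id-L$ is a version of the Penrose-type argument of \cite{LS}. That positivity can replace monotonicity for radial profiles in dimension $3$ is known for the Vlasov equation \cite{MV}; see \cite{You,BHS} for stability criteria in the Hartree case.

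\subsection{Organization}
Section \ref{sec:not} fixes the notations. Section \ref{sec:proof} reduces Theorem \ref{th:main} to a list of properties. The linear ones are proved in Section \ref{sec:lin} and the nonlinear ones in Section \ref{sec:nonlin}. Appendix \ref{sec:tech} states the textbook facts that we quote.

\section{Notations}\label{sec:not}

\begin{notation}[Fourier transform and norms]
We use $\hat u(\eta)=\int e^{-ix\cdot\eta}u(x)\,dx$ and the abbreviations
\[
\cL^q=L^q(\R^3,L^2(\Omega)),\qquad \cH=L^2_\omega H^{1/2}_x,\qquad \an{u,v}=\int_{\R^3}\E(\bar uv)\,dx .
\]
The Minkowski and Sobolev inequalities give $\cH\subset\cL^3$. From now on, time norms are taken over $\R_+$ unless an interval is indicated. Implicit constants depend only on $f$ and $w$.
\end{notation}

\begin{notation}[Differences]
For $y\in\R^3$ let $u^y(x)=u(x+y)$ and $d_yu=u^y-u$. These operations commute with $S(t)$ and $\cD$, and
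\begin{equation}\label{id:product}
d_y(uv)=(d_yu)\,v^y+u\,d_yv .
\end{equation}
Given a norm $E$, we set
\[
[u]_E=\Big(\int_{|y|\leq1}\|d_yu\|_E^2\,\frac{dy}{|y|^4}\Big)^{1/2}.
\]
Since $\int_{|y|\leq1}|e^{iy\cdot\eta}-1|^2|y|^{-4}dy\approx\min(|\eta|^2,|\eta|)$, Plancherel's theorem gives
\begin{equation}\label{id:H12}
\|u\|_{\cH}\approx\|u\|_{\cL^2}+[u]_{\cL^2},\qquad \|V\|_{L^2_tH^{1/2}_x}\approx\|V\|_{L^2_{t,x}}+[V]_{L^2_{t,x}} .
\end{equation}
Differences of $Y$ are again of the form \eqref{def:Y}:
\begin{equation}\label{id:dY}
d_yY=Y_{f_y},\qquad f_y(\xi)=(e^{iy\cdot\xi}-1)f(\xi),\qquad \|f_y\|_{L^4}\leq|y|\,\big\||\xi|f\big\|_{L^4}\lesssim|y| .
\end{equation}
\end{notation}

\section{Proof of the main theorem}\label{sec:proof}

Potentials are taken in the space $\Theta_V$ of real-valued functions in $L^2_tH^{1/2}_x\cap L^4_tL^2_x$. For perturbations and source terms we use the norms
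\begin{align*}
\|Z\|_{\Theta_Z}&=\|Z\|_{L^4_t\cL^4\,\cap\,L^8_t\cL^4}+[Z]_{L^{8/3}_t\cL^4\,+\,L^4_t\cL^4},\\
\|F\|_{\Theta_F}&=\|F\|_{L^{4/3}_t\cL^{4/3}\,\cap\,L^{8/3}_t\cL^{4/3}}+[F]_{L^{4/3}_t\cL^{4/3}\,\cap\,L^{8/5}_t\cL^{4/3}} .
\end{align*}
Here $\|u\|_{E_1+E_2}$ is the infimum of $\|A\|_{E_1}+\|B\|_{E_2}$ over all decompositions $u=A+B$. The second summand in $\Theta_Z$ is there to receive $d_yW_V(Y)$. These spaces are complete by Fatou's lemma. We use freely that $L^{p_1}_t\cap L^{p_2}_t\subset L^p_t$ for $p_1\leq p\leq p_2$.

\begin{proposition}\label{prop:principle}
Theorem \ref{th:main} follows from the properties below.
\begin{description}
\item[Initial datum] $\|S(t)Z_0\|_{\Theta_Z}+\|\re\E(\bar YS(t)Z_0)\|_{\Theta_V}\lesssim\|Z_0\|_{\Theta_0}$.
\item[Duhamel terms] $\|W_V(Y)\|_{\Theta_Z}\lesssim\|V\|_{\Theta_V}$ and $\|\cD F\|_{\Theta_Z}+\|\re\E(\bar Y\cD F)\|_{\Theta_V}\lesssim\|F\|_{\Theta_F}$.
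\item[Linear invertibility] $\Id-L$ is an isomorphism of $\Theta_V$.
\item[Products] $\|VZ\|_{\Theta_F}\lesssim\|V\|_{\Theta_V}\|Z\|_{\Theta_Z}$ and $\|\re\E(\bar ZZ')\|_{\Theta_V}\lesssim\|Z\|_{\Theta_Z}\|Z'\|_{\Theta_Z}$.
\item[Scattering spaces] $\|VY\|_{L^2_t\cH}\lesssim\|V\|_{\Theta_V}$ and, for bounded intervals $I\subset\R_+$ and $t\in\R$,
\[
\Big\|\int_IS(-s)F(s)\,ds\Big\|_{\cH}\lesssim\|\mathbf 1_IF\|_{\Theta_F},\quad
\Big\|\int_IS(t-s)(VY)(s)\,ds\Big\|_{\cL^3}\lesssim\|\mathbf 1_IV\|_{L^2_{t,x}} .
\]
\item[Uniqueness] For each $T>0$, \eqref{system} has at most one solution $Z$ in the space $\mathcal C([0,T],\cH)\cap L^8([0,T],\cL^4)$.
\end{description}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
Item Initial datum is given by Lemmas \ref{lem:free} and \ref{lem:datum}, Duhamel terms by Proposition \ref{prop:duhamel}, Linear invertibility by Proposition \ref{prop:L}, Products by Lemma \ref{lem:products}, Scattering spaces by Lemmas \ref{lem:free} and \ref{lem:L3}, and Uniqueness by Lemma \ref{lem:unique}.
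\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:principle}]
It is enough to solve for $t\geq0$. Indeed, $X\mapsto\overline{X(-t)}$ preserves \eqref{hartree}. Since $f$ is real and even, it turns $Y$ into the field \eqref{def:Y} built on the linear isometry $g\mapsto\overline{\int\bar g(-\xi)\,dW(\xi)}$.

\smallskip
\textbf{Step 1.} \emph{Fixed point.} For $u=(Z,V)\in\Theta=\Theta_Z\times\Theta_V$, define $\mathcal A(u)=(Z^*,V^*)$ by
\begin{align*}
V^*&=(\Id-L)^{-1}\,w*\Big(2\re\E\big(\bar YS(t)Z_0\big)+2\re\E\big(\bar Y\,\cD(VZ)\big)+\E|Z|^2\Big),\\
Z^*&=S(t)Z_0+W_{V^*}(Y)+\cD(VZ).
\end{align*}
By \eqref{eq:V}, a fixed point of $\mathcal A$ solves \eqref{system}. Convolution with $w$ is bounded on $\Theta_V$. The first four items therefore show that $\mathcal A(u)=C_0Z_0+Q(u,u)$, where $C_0:\Theta_0\to\Theta$ is $\R$-linear, $Q:\Theta\times\Theta\to\Theta$ is $\R$-bilinear, and both have norm at most some $C$. If $8C^2\delta\leq1$, then $\mathcal A$ maps the closed ball of radius $2C\delta$ to itself and is $\frac12$-Lipschitz there. It has a fixed point $(Z,V)$, which is a $2C$-Lipschitz function of $Z_0$. By H\"older's inequality and $H^{1/2}\subset L^3$,
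\[
\|V\|_{L^{5/2}_{t,x}}\leq\|V\|_{L^2_tL^3_x}^{3/5}\|V\|_{L^4_tL^2_x}^{2/5}\lesssim\|V\|_{\Theta_V}.
\]

\smallskip
\textbf{Step 2.} \emph{Continuity and scattering in $\cH$.} Let $F=VZ\in\Theta_F$. By dominated convergence, $\|\mathbf 1_IF\|_{\Theta_F}\to0$ when $|I|\to0$ or $\inf I\to\infty$. By item Scattering spaces, the function
\[
S(-t)\big(Z(t)-W_V(Y)(t)\big)=Z_0-i\int_0^tS(-s)F(s)\,ds
\]
is thus continuous in $\cH$ and has a limit $Z_+\in\cH$ as $t\to+\infty$. This is \eqref{scat1}. The term $W_V(Y)$ is continuous in $\cH$ as well, because $VY\in L^2_t\cH$. So $Z\in\mathcal C(\R_+,\cH)$. For two data $Z_0$ and $Z_0'$, the same bounds and Step 1 give
\[
\sup_{[0,T]}\|Z-Z'\|_{\cH}\lesssim\|Z_0-Z_0'\|_{\cH}+T^{\frac12}\|V-V'\|_{\Theta_V}+\|VZ-V'Z'\|_{\Theta_F}\lesssim(1+T^{\frac12})\|Z_0-Z_0'\|_{\Theta_0}.
\]
With item Uniqueness, this proves (i) and (ii).

\smallskip
\textbf{Step 3.} \emph{Scattering of $W_V(Y)$.} For $T\geq0$ and $t\in\R$, let
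\[
P_T(t)=-i\int_0^TS(t-s)(VY)(s)\,ds=S(t)P_T(0).
\]
As $P_T(0)\in\cH$, we have $P_T\in\mathcal C(\R,\cH)\subset\mathcal C(\R,\cL^3)$. By item Scattering spaces, $P_T(t)$ converges in $\cL^3$ as $T\to\infty$, uniformly in $t\in\R$. Call the limit $P_\infty\in\mathcal C(\R,\cL^3)$ and set $\tilde Z_+=P_\infty(0)$. Since $S(t)$ is continuous on tempered distributions with values in $L^2(\Omega)$, we have $P_\infty(t)=S(t)\tilde Z_+$. Finally $W_V(Y)(t)=S(t)P_t(0)=P_t(t)$, while $P_t(0)-\tilde Z_+$ and $P_t(t)-P_\infty(t)$ tend to $0$ in $\cL^3$. This is \eqref{scat2}.
\end{proof}

\section{Linear analysis}\label{sec:lin}

\subsection{Free evolution of random fields}

\begin{lemma}\label{lem:free}
For $t\neq0$ and any bounded interval $I\subset\R_+$,
\begin{gather}
\|S(t)u\|_{\cL^4}\lesssim|t|^{-3/4}\|u\|_{\cL^{4/3}},\qquad \|S(\cdot)Z_0\|_{\Theta_Z}\lesssim\|Z_0\|_{\cH},\label{bd:free}\\
\Big\|\int_IS(-s)F(s)\,ds\Big\|_{\cL^2}\lesssim\|F\|_{L^{8/5}(I,\cL^{4/3})},\qquad
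\Big\|\int_IS(-s)F(s)\,ds\Big\|_{\cH}\lesssim\|\mathbf 1_IF\|_{\Theta_F}.\label{bd:dual}
\end{gather}
\end{lemma}

\begin{proof}
Minkowski's inequality gives $\cL^{4/3}\subset L^2_\omega L^{4/3}_x$, $L^2_\omega L^4_x\subset\cL^4$, and $L^2_\omega L^p_tL^4_x\subset L^p_t\cL^4$ for $p\geq2$. The scalar estimates \eqref{bd:scalar}, applied for each $\omega$, then yield the first bound in \eqref{bd:free} and
\[
\|S(t)Z_0\|_{L^{8/3}_t\cL^4}\lesssim\|Z_0\|_{\cL^2},\qquad\|S(t)Z_0\|_{L^8_t\cL^4}\lesssim\|Z_0\|_{\cH}.
\]
We apply the $L^{8/3}_t$ bound to $d_yZ_0$ too, and \eqref{id:H12} completes the proof of \eqref{bd:free}. The first bound in \eqref{bd:dual} is dual to the $L^{8/3}_t$ bound. Applied to $F$ and $d_yF$, it gives the second.
\end{proof}

\subsection{Perturbation induced by a potential}

The whole proof rests on the next lemma.

\begin{lemma}\label{lem:key}
Let $2\leq q<\infty$, $g\in L^2\cap L^q$ and $\phi\in L^2(\R^3)$. For $t\neq s$,
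\begin{equation}\label{bd:key}
\big\|S(t-s)\big(\phi\,Y_g(s)\big)\big\|_{\cL^q}\leq|2(t-s)|^{\frac3q-\frac32}\,\|g\|_{L^q}\|\phi\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma=t-s$ and $u=e^{i\sigma\Delta}\phi$. By Galilean invariance, $S(\sigma)(\phi\,e_\xi(s))=e_\xi(t)\,u(\cdot-2\sigma\xi)$. As $S(\sigma)$ commutes with the Wiener integral (Appendix \ref{sec:tech}),
\begin{equation}\label{id:galilean}
S(\sigma)\big(\phi\,Y_g(s)\big)(x)=\int_{\R^3}g(\xi)\,e_\xi(t,x)\,u(x-2\sigma\xi)\,dW(\xi).
\end{equation}
The isometry property gives
\[
\E\big|S(\sigma)(\phi\,Y_g(s))(x)\big|^2=\int_{\R^3}|g(\xi)|^2|u(x-2\sigma\xi)|^2\,d\xi=\big(k*|u|^2\big)(x),
\]
where $k(z)=|2\sigma|^{-3}|g(z/2\sigma)|^2$. By Young's inequality, the $L^{q/2}$ norm of this function is at most
\[
\|k\|_{L^{q/2}}\|u\|_{L^2}^2=|2\sigma|^{\frac6q-3}\|g\|_{L^q}^2\|\phi\|_{L^2}^2.\qedhere
\]
\end{proof}

Pairing \eqref{id:galilean}, for $g=f$, with $Y(t,x)$ in $L^2(\Omega)$ gives $\int f^2(\xi)u(x-2\sigma\xi)\,d\xi$. We record the Fourier transform of this identity for later use:
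\begin{equation}\label{id:correlation}
\mathcal F_x\,\E\Big(\overline{Y(t)}\;S(t-s)\big(\phi\,Y(s)\big)\Big)(\eta)=e^{-i(t-s)|\eta|^2}\,h\big(2(t-s)\eta\big)\,\hat\phi(\eta).
\end{equation}

\begin{proposition}\label{prop:duhamel}
Let $g\in L^2\cap L^4$ and let $(r,p)$ be one of $(\frac43,2)$, $(\frac85,\frac83)$, $(2,4)$, $(\frac83,8)$. Then
\begin{align}
\|\cD(VY_g)\|_{L^p_t\cL^4}&\lesssim\|g\|_{L^4}\|V\|_{L^r_tL^2_x},\label{bd:D1}\\
\|\cD F\|_{L^p_t\cL^4}&\lesssim\|F\|_{L^r_t\cL^{4/3}},\label{bd:D2}\\
\|\E(\overline{Y_g}\,\cD F)\|_{L^p_tL^2_x}&\lesssim\|g\|_{L^4}\|F\|_{L^r_t\cL^{4/3}}.\label{bd:D3}
\end{align}
Moreover, item Duhamel terms of Proposition \ref{prop:principle} holds.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{Lebesgue norms.} For $\phi\in L^2$ and $u\in\cL^{4/3}\cap\cL^2$,
\[
\int_{\R^3}\bar\phi\;\E\big(\overline{Y_g(t)}\,S(t-s)u\big)\,dx=\big\langle S(s-t)(\phi\,Y_g(t)),u\big\rangle .
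\]
So \eqref{bd:key} with $q=4$ gives, for such $u$ and then by density for all $u\in\cL^{4/3}$,
\begin{equation}\label{bd:keydual}
\big\|\E\big(\overline{Y_g(t)}\,S(t-s)u\big)\big\|_{L^2_x}\lesssim|t-s|^{-3/4}\|g\|_{L^4}\|u\|_{\cL^{4/3}}.
\end{equation}
We bound the three Duhamel integrands by \eqref{bd:key}, \eqref{bd:free} and \eqref{bd:keydual} respectively. Each time we are left with a convolution with $|t|^{-3/4}$. Since $\frac1p=\frac1r-\frac14$, the Hardy--Littlewood--Sobolev inequality \eqref{bd:HLS} proves \eqref{bd:D1}--\eqref{bd:D3}.

\smallskip
\textbf{Step 2.} \emph{The spaces $\Theta$.} The pairs $(2,4)$ and $(\frac83,8)$ bound $W_V(Y)$ and $\cD F$ in $L^4_t\cL^4\cap L^8_t\cL^4$. The pairs $(\frac43,2)$ and $(2,4)$ bound $\E(\bar Y\cD F)$ in $L^2_tL^2_x\cap L^4_tL^2_x$. For the differences, \eqref{id:product} and \eqref{id:dY} give
\[
d_yW_V(Y)=\cD\big((d_yV)Y\big)+\cD\big(V^yY_{f_y}\big),\qquad
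d_y\E(\bar Y\cD F)=\E\big(\bar Y\,\cD d_yF\big)+\E\big(\overline{Y_{f_y}}\,\cD F^y\big).
\]
Therefore
\begin{align*}
\|d_yW_V(Y)\|_{L^4_t\cL^4}&\lesssim\|d_yV\|_{L^2_{t,x}}+|y|\,\|V\|_{L^2_{t,x}},\\
\|d_y\cD F\|_{L^{8/3}_t\cL^4}&\lesssim\|d_yF\|_{L^{8/5}_t\cL^{4/3}},\\
\|d_y\E(\bar Y\cD F)\|_{L^2_{t,x}}&\lesssim\|d_yF\|_{L^{4/3}_t\cL^{4/3}}+|y|\,\|F\|_{L^{4/3}_t\cL^{4/3}}.
\end{align*}
We square and integrate against $|y|^{-4}dy$. As $\int_{|y|\leq1}|y|^{-2}dy<\infty$, the result follows from \eqref{id:H12}.
\end{proof}

\begin{lemma}\label{lem:L3}
We have $\|\phi\,Y(t)\|_{\cH}\lesssim\|\phi\|_{H^{1/2}}$. If $U\in L^2(\R\times\R^3)$ has bounded support in time, then for all $t\in\R$
\begin{equation}\label{bd:L3}
\Big\|\int_\R S(t-s)(UY)(s)\,ds\Big\|_{\cL^3}\lesssim\|U\|_{L^2(\R\times\R^3)}.
\end{equation}
\end{lemma}

\begin{proof}
By the isometry property and $\an{\xi+\eta}\lesssim\an\xi\an\eta$,
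\[
\|\phi\,Y(t)\|_{\cH}^2=\int f^2(\xi)\,\|e^{ix\cdot\xi}\phi\|_{H^{1/2}}^2\,d\xi\lesssim\|\phi\|_{H^{1/2}}^2\int\an\xi f^2\,d\xi .
\]
In \eqref{bd:L3} we treat separately the two half-lines $s=t\pm\sigma$, $\sigma>0$. Let $a_\sigma(x)$ be the $L^2_\omega$ norm of the integrand and $v(\sigma)=\|U(t\pm\sigma)\|_{L^2_x}$. Lemma \ref{lem:key} gives $\|a_\sigma\|_{L^2}\lesssim v(\sigma)$ and $\|a_\sigma\|_{L^6}\lesssim v(\sigma)/\sigma$. Expanding the square and using $\frac23=\frac16+\frac12$,
\[
\Big\|\int_0^\infty a_\sigma\,d\sigma\Big\|_{L^3}^2\leq2\int_0^\infty\!\!\int_0^\sigma\|a_\sigma a_{\sigma'}\|_{L^{3/2}}\,d\sigma'd\sigma\lesssim\int_0^\infty v(\sigma)\Big(\frac1\sigma\int_0^\sigma v(\sigma')\,d\sigma'\Big)d\sigma .
\]
The last integral is at most $2\|v\|_{L^2}^2$, by Cauchy--Schwarz and Hardy's inequality \eqref{bd:hardy}.
\end{proof}

\subsection{Potential induced by the initial perturbation}

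\begin{lemma}\label{lem:datum}
The function $\rho_0=\E(\bar YS(t)Z_0)$ satisfies $\|\re\rho_0\|_{\Theta_V}\lesssim\|Z_0\|_{\Theta_0}$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz in $\omega$, $\|\rho_0\|_{L^\infty_tL^2_x}\leq\|f\|_{L^2}\|Z_0\|_{\cL^2}$. Next, let $U\in L^2_{t,x}$ have bounded support in time. Then
\[
\iint\bar U\rho_0\,dx\,dt=\an{G,Z_0},\qquad G=\int_0^\infty S(-t)(UY)(t)\,dt .
\]
By \eqref{bd:L3}, $\|G\|_{\cL^3}\lesssim\|U\|_{L^2_{t,x}}$, whence $\|\rho_0\|_{L^2_{t,x}}\lesssim\|Z_0\|_{\cL^{3/2}}$. Finally, \eqref{id:correlation} and Plancherel's theorem give
\begin{equation}\label{bd:smoothing}
\begin{aligned}
\|G\|_{\cL^2}^2&=\iint\big\langle(UY)(t),S(t-s)(UY)(s)\big\rangle\,ds\,dt\\
&\lesssim\iiint|\hat U(t,\eta)|\,|h(2(t-s)\eta)|\,|\hat U(s,\eta)|\,ds\,dt\,d\eta\lesssim\|U\|_{L^2_t\dot H^{-1/2}_x}^2 .
\end{aligned}
\end{equation}
The last step is Young's inequality in time, with $\int_\R|h(2t\eta)|\,dt=|\eta|^{-1}\int_0^\infty|h(r)|\,dr$. By duality, $\|\rho_0\|_{L^2_t\dot H^{1/2}_x}\lesssim\|Z_0\|_{\cL^2}$. The three bounds on $\rho_0$ prove the lemma.
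\end{proof}

\subsection{Linear response of the steady state}

\begin{proposition}\label{prop:L}
The operator $\Id-L$ is an isomorphism of $\Theta_V$.
\end{proposition}

\begin{proof}
Let $\kappa=\frac12\int_0^\infty r|h(r)|\,dr$, so that \eqref{hyp:penrose} reads $\kappa\|(\hat w)_-\|_{L^\infty}<1$.

\smallskip
\textbf{Step 1.} \emph{The symbol.} Let $V$ be real-valued, and extend it by $0$ to $t<0$. The function $h$ is real and even, and real even Fourier multipliers preserve real functions. So \eqref{def:L} and \eqref{id:correlation} give
\[
\widehat{LV}(t,\eta)=-\hat w(\eta)\int_\R K(t-s,\eta)\hat V(s,\eta)\,ds,\qquad K(t,\eta)=2\sin(t|\eta|^2)\,h(2t|\eta|)\,\mathbf 1_{t>0},
\]
and the right side vanishes for $t<0$. The kernel $K$ is bounded, and $\|K(\cdot,\eta)\|_{L^1}\leq\kappa$ because $|\sin z|\leq|z|$. Hence $\|K(\cdot,\eta)\|_{L^2}\lesssim1$ as well. It follows that $L$ is bounded on $L^2_tH^{1/2}_x$, and from $L^2_{t,x}$ to $L^\infty_tL^2_x$. Thus it maps $L^2_tH^{1/2}_x$ boundedly to $\Theta_V$. In view of the identity
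\[
(\Id-L)^{-1}=\Id+L(\Id-L)^{-1},
\]
it suffices to invert $\Id-L$ on $L^2_tH^{1/2}_x$.

With $r=2t|\eta|$, the Fourier transform $\int e^{-i\tau t}K(t,\eta)\,dt$ becomes $M\big(\frac{\tau}{2|\eta|},\frac{|\eta|}2\big)$, where
\[
M(a,b)=\frac12\int_0^\infty e^{-iar}\,\frac{\sin(br)}b\,h(r)\,dr=\frac1{2b}\int_{a-b}^{a+b}\Phi(p)\,dp,\qquad\Phi(p)=\frac12\int_0^\infty e^{-ipr}\,rh(r)\,dr .
\]
By the Riemann--Lebesgue lemma, $\Phi$ is continuous and vanishes at infinity. Its averages $M$ therefore extend continuously to $\R\times[0,\infty)$, with $M(a,0)=\Phi(a)$, and tend to $0$ as $|a|+b\to\infty$. Also $|M|\leq\kappa$.

\smallskip
\textbf{Step 2.} \emph{A lower bound.} We claim that for some $c>0$,
\begin{equation}\label{bd:penrose}
|1+\lambda M(a,b)|\geq c\quad\text{for all }a\in\R,\ b\geq0,\ -\|(\hat w)_-\|_{L^\infty}\leq\lambda\leq\|\hat w\|_{L^\infty}.
\end{equation}
By Step 1 and compactness, it is enough to check that $1+\lambda M$ does not vanish. This is clear for $\lambda=0$, so let $\lambda\neq0$. The function $\psi(p)=pf^2(|p|)$ is odd, continuous, integrable, and positive for $p>0$. The formula for radial Fourier transforms in $\R^3$ is
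\[
rh(r)=4\pi\int_0^\infty\psi(p)\sin(pr)\,dp .
\]
Inverting this sine transform gives $\im\Phi=-\pi^2\psi$. An average of $\psi$ centred at $a\neq0$ is nonzero, so $1+\lambda M(a,b)$ is not real when $a\neq0$. For $a=0$ and $b>0$, we insert a factor $e^{-\varepsilon r}$ and use Fubini's theorem:
\begin{align*}
M(0,b)&=\lim_{\varepsilon\to0^+}\frac{2\pi}b\int_0^\infty\psi(p)\int_0^\infty e^{-\varepsilon r}\,\frac{\sin(br)\sin(pr)}r\,dr\,dp\\
&=\lim_{\varepsilon\to0^+}\frac{\pi}{2b}\int_0^\infty\psi(p)\log\frac{\varepsilon^2+(p+b)^2}{\varepsilon^2+(p-b)^2}\,dp\ \geq0 .
\end{align*}
By continuity, $0\leq M(0,b)\leq\kappa$ for all $b\geq0$. So $1+\lambda M(0,b)\geq1-\kappa\|(\hat w)_-\|_{L^\infty}>0$.

\smallskip
\textbf{Step 3.} \emph{Inversion on the half-line.} By \eqref{bd:penrose} with $\lambda=\theta\hat w(\eta)$ and Plancherel's theorem in $(t,x)$,
\[
\|(\Id-\theta L)V\|_{L^2(\R_+,H^{1/2})}\geq c\,\|V\|_{L^2(\R_+,H^{1/2})}\qquad\text{for all }\theta\in[0,1].
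\]
If $\Id-\theta L$ is invertible, its inverse thus has norm at most $1/c$. A Neumann series then inverts $\Id-\theta'L$ whenever $|\theta'-\theta|\,\|L\|<c$. We pass from $\theta=0$ to $\theta=1$ in finitely many steps.
\end{proof}

\section{Nonlinear terms}\label{sec:nonlin}

At a fixed time we only need H\"older's inequality in the form
\begin{equation}\label{bd:holder}
\|VZ\|_{\cL^{4/3}}\leq\|V\|_{L^2_x}\|Z\|_{\cL^4},\qquad\|\E(\bar ZZ')\|_{L^2_x}\leq\|Z\|_{\cL^4}\|Z'\|_{\cL^4}.
\end{equation}

\begin{lemma}\label{lem:products}
We have $\|VZ\|_{\Theta_F}\lesssim\|V\|_{\Theta_V}\|Z\|_{\Theta_Z}$ and $\|\re\E(\bar ZZ')\|_{\Theta_V}\lesssim\|Z\|_{\Theta_Z}\|Z'\|_{\Theta_Z}$.
\end{lemma}

\begin{proof}
Recall that $\Theta_V$ controls $V$ in $L^r_tL^2_x$ for $\frac1r=\frac12,\frac38,\frac14$, and that $\Theta_Z$ controls $Z$ in $L^p_t\cL^4$ for $\frac1p=\frac14,\frac18$. Fix $y$ and write $d_yZ=A+B$ with $A\in L^{8/3}_t\cL^4$ and $B\in L^4_t\cL^4$. By \eqref{id:product},
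\[
d_y(VZ)=(d_yV)Z^y+VA+VB,\qquad d_y(\bar ZZ')=\bar A\,(Z')^y+\bar B\,(Z')^y+\bar Z\,d_yZ' .
\]
We apply \eqref{bd:holder}, and then H\"older's inequality in time with the following reciprocal exponents, listed in the order of the factors:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cc}
VZ&\frac12+\frac14=\frac34&\frac14+\frac18=\frac38\\
(d_yV)Z^y&\frac12+\frac14=\frac34&\frac12+\frac18=\frac58\\
VA&\frac38+\frac38=\frac34&\frac14+\frac38=\frac58\\
VB&\frac12+\frac14=\frac34&\frac38+\frac14=\frac58
\end{array}
\qquad\quad
\begin{array}{c|cc}
\bar ZZ'&\frac14+\frac14=\frac12&\frac18+\frac18=\frac14\\
\bar A\,(Z')^y&\frac38+\frac18=\frac12&\\
\bar B\,(Z')^y&\frac14+\frac14=\frac12&
\end{array}
\]
The term $\bar Z\,d_yZ'$ is handled in the same way, by splitting $d_yZ'$. The first row of each table bounds the norms without differences. Taking the infimum over the decompositions in the other rows, and writing $E=L^{8/3}_t\cL^4+L^4_t\cL^4$, we get
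\begin{align*}
\|d_y(VZ)\|_{L^{4/3}_t\cL^{4/3}\cap L^{8/5}_t\cL^{4/3}}&\lesssim\|d_yV\|_{L^2_{t,x}}\|Z\|_{\Theta_Z}+\|V\|_{\Theta_V}\|d_yZ\|_E,\\
\|d_y\E(\bar ZZ')\|_{L^2_{t,x}}&\lesssim\|d_yZ\|_E\|Z'\|_{\Theta_Z}+\|Z\|_{\Theta_Z}\|d_yZ'\|_E .
\end{align*}
It remains to square, integrate against $|y|^{-4}dy$ and use \eqref{id:H12}.
\end{proof}

\begin{lemma}\label{lem:unique}
Given $Z_0$ and $T>0$, the system \eqref{system} has at most one solution $Z$ in $\mathcal C([0,T],\cL^2)\cap L^8([0,T],\cL^4)$.
\end{lemma}

\begin{proof}
Let $Z,Z'$ be two solutions. By \eqref{bd:holder}, their potentials $V,V'$ lie in $L^4([0,T],L^2_x)$. Let $t_0$ be maximal such that $Z=Z'$ on $[0,t_0]$, and suppose $t_0<T$. We take all time norms over $[t_0,t_0+\varepsilon]$, write $o(1)$ for quantities that tend to $0$ with $\varepsilon$, and set
\[
N=\|Z-Z'\|_{L^8_t\cL^4}+\|V-V'\|_{L^4_tL^2_x},\qquad F=(V-V')Z+V'(Z-Z').
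\]
H\"older's inequality gives $\|V-V'\|_{L^{8/3}_tL^2_x}+\|F\|_{L^{8/3}_t\cL^{4/3}}\leq o(1)N$. Now $Z-Z'=\cD((V-V')Y+F)$, with a source that vanishes before $t_0$. So \eqref{bd:D1} and \eqref{bd:D2} give $\|Z-Z'\|_{L^8_t\cL^4}\leq o(1)N$, and \eqref{bd:dual} gives
\[
\|Z-Z'\|_{L^\infty_t\cL^2}\lesssim\|V-V'\|_{L^1_tL^2_x}+\|F\|_{L^{8/5}_t\cL^{4/3}}\leq o(1)N .
\]
By the second equation in \eqref{system},
\[
\|V-V'\|_{L^4_tL^2_x}\lesssim\|Z-Z'\|_{L^4_t\cL^2}+\|Z+Z'\|_{L^8_t\cL^4}\|Z-Z'\|_{L^8_t\cL^4}\leq o(1)N .
\]
Hence $N\leq o(1)N$, and $N=0$ for small $\varepsilon$. This contradicts the choice of $t_0$.
\end{proof}

\appendix

\section{Technical results}\label{sec:tech}

\emph{Wiener integral.} The map $G\mapsto\int G(x,\xi)\,dW(\xi)$ is an isometry from $L^2(\R^3_x\times\R^3_\xi)$ into $\cL^2$. It commutes with every bounded operator on $L^2(\R^3_x)$, and in particular with $S(t)$ and $\mathcal F_x$. This is clear for $G(x,\xi)=\phi(x)g(\xi)$, and follows in general by linearity and density.

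\smallskip
\emph{Dispersive and Strichartz estimates.} For scalar functions on $\R^3$ (see \cite[Section 2.3]{Tao}),
\begin{equation}\label{bd:scalar}
\begin{gathered}
\|e^{it\Delta}u\|_{L^4}\lesssim|t|^{-3/4}\|u\|_{L^{4/3}},\\
\|e^{it\Delta}u\|_{L^{8/3}(\R,L^4)}\lesssim\|u\|_{L^2},\qquad\|e^{it\Delta}u\|_{L^8(\R,L^4)}\lesssim\|u\|_{H^{1/2}} .
\end{gathered}
\end{equation}
The last bound is the Strichartz estimate for the admissible pair $(8,\frac{12}5)$, followed by the embedding $W^{1/2,12/5}\subset L^4$.

\smallskip
\emph{Inequalities on the line.} The Hardy--Littlewood--Sobolev and Hardy inequalities (see \cite[Chapters IX and X]{HLP}) are used in the forms
\begin{gather}
\big\||t|^{-3/4}*v\big\|_{L^p(\R)}\leq C_r\|v\|_{L^r(\R)}\qquad\text{for }1<r<4,\quad\frac1p=\frac1r-\frac14,\label{bd:HLS}\\
\Big\|\frac1\sigma\int_0^\sigma v(\sigma')\,d\sigma'\Big\|_{L^2(\R_+)}\leq2\|v\|_{L^2(\R_+)}.\label{bd:hardy}
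\end{gather}

\end{document}
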